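\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bms}{\mathsf{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bdry}{\partial_\infty(\mathbb H^n)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Exponential Mixing of Frame Flows]{A Short Proof of Exponential Mixing of Frame Flows for Convex Cocompact Hyperbolic Manifolds}
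\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sarkar--Winter that the frame flow of a convex cocompact hyperbolic manifold with Zariski dense fundamental group mixes exponentially for the Bowen--Margulis--Sullivan measure. The main step shows that one operator, the flow for a fixed time composed with a step of a random walk along unstable horospheres, contracts an explicit norm. The proof needs no coding, no representation theory, no Laplace transform, and no earlier mixing theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix $n \geq 2$ and let $G = \SO(n, 1)^\circ$ act on the hyperbolic space $\mathbb H^n$. Throughout, $\Gamma < G$ is a torsion-free discrete subgroup which is Zariski dense and convex cocompact. The frame bundle of $\Gamma \backslash \mathbb H^n$ is $\Gamma \backslash G$, and the frame flow is right multiplication by a one-parameter subgroup $A = \{a_t : t \in \mathbb R\}$. It covers the geodesic flow on $\Gamma \backslash G/M$, where $M \cong \SO(n - 1)$. We write $\bms$ for the Bowen--Margulis--Sullivan probability measure on $\Gamma \backslash G$. It is $AM$-invariant and has compact support.

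Mixing of $\bms$ goes back to Babillot \cite{Bab02} for the geodesic flow and to Winter \cite{Win15} for the frame flow. Representation theory gives an exponential rate for lattices \cite{Moo87,Rat87} and for groups of large critical exponent \cite{MO15}. With no condition on the exponent, Stoyanov \cite{Sto11} obtained such a rate for the geodesic flow by the method of Dolgopyat \cite{Dol98}, and Sarkar--Winter \cite{SW21} obtained it for the frame flow. Our purpose is to give a short proof of their theorem.

\begin{theorem}
\label{thm:Main}
There are constants $\eta > 0$ and $C > 0$ such that
\begin{align*}
\left|\int_{\Gamma \backslash G} \phi(xa_t)\psi(x) \, d\bms(x) - \bms(\phi)\bms(\psi)\right| \leq Ce^{-\eta t} \|\phi\|_{C^1} \|\psi\|_{C^1}
\end{align*}
whenever $\phi, \psi \in C_{\mathrm{c}}^1(\Gamma \backslash G, \mathbb R)$ and $t > 0$.
\end{theorem}

This is \cite[Theorem 1.1]{SW21}, with the $C^1$ norm of $\phi$ in place of a $C^r$ norm. The proof there codes the flow by a Markov section, decomposes $L^2(M)$ into irreducible representations, bounds the resulting twisted transfer operators by means of Dolgopyat operators, and inverts a Laplace transform. It quotes \cite{Sto11} for $M$-invariant functions. The extensions to other rank one spaces by Chow--Sarkar \cite{CS22} and to manifolds with cusps by Li--Pan--Sarkar \cite{LPS23} also rest on a coding and on Dolgopyat's method. For the geodesic flow, Khalil \cite{Kha23} has a proof without coding, based on anisotropic Banach spaces and additive combinatorics.

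The proof below takes for granted only the existence of the Patterson--Sullivan density, the minimality of the action of $\Gamma$ on its limit set, and the elementary structure of $G$. Even ergodicity is not assumed.

\subsection{Outline of the proof of Theorem \ref{thm:Main}}
The flow makes a function more regular along stable horospheres, but it changes neither its $L^2$ norm nor its regularity along $L = AM$. To decrease these two quantities, we alternate the flow with one step $\cQ$ of a reversible random walk along unstable horospheres. This hardly changes the correlation, because $\psi$ becomes almost constant on bounded pieces of unstable horospheres when it is transported by the flow.

The operator $\cQ$ removes a fixed fraction of the $L^2$ norm of a function unless the function is almost constant along unstable horospheres. Now a short path with two stable and two unstable sides closes up after a displacement in $L$, and by Zariski density these displacements point in all directions. Hence a function which is regular along stable horospheres and almost constant along unstable ones is almost invariant under small elements of $L$. We apply this to a difference $f(x\ell) - f(x)$ with $\ell \in L$. Either $\cQ$ contracts this difference, or the second difference of $f$ is small. In the second case the first difference is already smaller than the H\"older norm of $f$ along $L$ allows. So this H\"older norm contracts, at all scales at once. A Poincar\'e inequality does the same for the $L^2$ norm.

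\begin{remark}
Several ideas here are borrowed. That non-integrability should yield a fixed loss at each step is Dolgopyat's idea \cite{Dol98}. The two geometric inputs in Section \ref{sec:Geometry} are averaged forms of those in \cite[Section 6]{SW21}. We prove them in full, and the compactness argument for non-concentration follows \cite{SW21} and \cite[Proposition 3.12]{Win15}. The paths are those of Brin--Pesin \cite{BP74}. Norms adapted to the invariant foliations replace codings in \cite{BKL02,Liv04,Kha23}, and Tsujii \cite{Tsu10} studies the time-$t$ map of a contact flow directly. Measuring cancellation by a variance is the method of Dyatlov--Jin \cite{DJ18} and Backus--Leng--Tao \cite{BLT23} for the fractal uncertainty principle. Controlling an $L^2$ H\"older norm along a bracket is modeled on H\"ormander \cite{Hor67}, the passage from second to first differences is Marchaud's \cite{Mar27}, and the scheme as a whole resembles hypocoercivity \cite{Vil09}. What we add is the use of the reversible walk together with a norm that it contracts in one step.
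\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:Preliminaries} collects the properties of the measures. In Section \ref{sec:AveragedFlow} we state the contraction and reduce it to three inequalities. Section \ref{sec:Geometry} contains the geometry, and Section \ref{sec:ThreeInequalities} proves the inequalities. Theorem \ref{thm:Main} is deduced in Section \ref{sec:Mixing}.

\section{Preliminaries}
\label{sec:Preliminaries}
Let $o \in \mathbb H^n$ be the base point of the frame $e \in G$. Give $G$ a left invariant Riemannian metric which is right invariant under the stabilizer of $o$ and induces the hyperbolic metric. Constants implied by $\ll$, $\gg$, and $O(\cdot)$ depend only on $\Gamma$ and on the normalizations fixed in this section.

The group $L = AM$ is connected, and its induced metric is bi-invariant. Its open ball of radius $r$ is therefore $L_r = \{\exp Y : Y \in \fl, |Y| < r\}$, where $\fl$ is the Lie algebra of $L$. For $\ell = a_tm \in L$ put $t(\ell) = t$, so that $|t(\exp Y)| \leq |Y|$. The Lie algebra of $G$ is simple and splits as $\fn^+ \oplus \fl \oplus \fn^-$, where $\fn^\pm$ is abelian, $\Ad_{a_t}$ acts on $\fn^\pm$ by the scalar $e^{\mp t}$, and $M$ acts on $\fn^\pm$ by isometries. We write $n_u = \exp u$ for $u \in \fn^\pm$, $N^\pm = \exp \fn^\pm$, and $B_r^\pm = \{u \in \fn^\pm : |u| < r\}$.

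Let $g^+, g^- \in \bdry$ be the forward and backward endpoints of the frame $g \in G$. They identify $G/L$ with the set of pairs of distinct boundary points. The point $g^\pm$ is unchanged when $g$ is multiplied on the right by $N^\mp L$. The map $u \mapsto (gn_u)^\pm$ is a diffeomorphism from $\fn^\pm$ onto $\bdry \setminus \{g^\mp\}$, namely an inverse stereographic projection followed by $g$. Multiplication maps $N^+ \times N^- \times L$ diffeomorphically onto the open set $\{g : g^+ \neq e^-\}$.

\subsection{Patterson--Sullivan density}
Let $\Lambda$ be the limit set of $\Gamma$ and let $\delta > 0$ be its critical exponent. The set $\Lambda$ is infinite, and every $\Gamma$-orbit in it is dense. Let $\beta_\xi(y, z) = \lim_{w \to \xi} (d(y, w) - d(z, w))$ be the Busemann function. By \cite{Pat76,Sul79}, there is a finite measure $\mu$ with support $\Lambda$ such that
\begin{align*}
d(\gamma_*\mu)(\xi) = e^{\delta\beta_\xi(o, \gamma o)} \, d\mu(\xi) \qquad \text{for all $\gamma \in \Gamma$}.
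\end{align*}
Put $b^\pm(g) = \beta_{g^\pm}(o, go)$. Then
\begin{align}
\label{eqn:Busemann}
b^\pm(gn_v\ell) = b^\pm(g) \pm t(\ell) \qquad \text{for all $v \in \fn^\mp$ and $\ell \in L$}.
\end{align}

\subsection{Bowen--Margulis--Sullivan measure}
Consider the $\Gamma$-invariant measure
\begin{align*}
d\lambda(gL) = e^{\delta(b^+(g) + b^-(g))} \, d\mu(g^+) \, d\mu(g^-)
\end{align*}
on $G/L$. Integrating a Haar measure $d\ell$ on the cosets $gL$ against $\lambda$ gives a measure on $G$. It descends to the measure $\bms$ on $\Gamma \backslash G$, and we scale $d\ell$ so that $\bms$ has mass one. This measure is right $L$-invariant. Its support $\Omega = \{\Gamma g : g^+, g^- \in \Lambda\}$ is compact by convex cocompactness.

\subsection{Leafwise measures}
For $g \in G$, define a measure on $\fn^\pm$ by
\begin{align*}
d\mu_g^\pm(u) = e^{\delta b^\pm(gn_u)} \, d\mu((gn_u)^\pm).
\end{align*}
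It depends only on $x = \Gamma g$, and we also denote it by $\mu_x^\pm$. For $x \in \Omega$ its support is $\{u : xn_u \in \Omega\}$. For $\varphi \in C_{\mathrm{c}}(\fn^\pm)$, the number $\mu_g^\pm(\varphi)$ is the $\mu$-integral of a jointly continuous function on $G \times \bdry$, so it depends continuously on $g$. The next lemma is standard (cf.\ \cite{Rob03}).

\begin{lemma}
\label{lem:Leafwise}
The following hold for both choices of sign.
\begin{enumerate}
\item\label{itm:Scaling} For $x \in \Gamma \backslash G$ and $\ell \in L$, we have $(\Ad_\ell)_*\mu_{x\ell}^\pm = e^{\pm\delta t(\ell)}\mu_x^\pm$.
\item\label{itm:Reversible} The measure $d\mu_x^\pm(u) \, d\bms(x)$ is invariant under $(x, u) \mapsto (xn_u, -u)$.
\item\label{itm:Product} For $g \in G$, the map $(u, v) \mapsto gn_un_vL$ is injective on $\fn^\pm \times \fn^\mp$. It carries $d\mu_{gn_u}^\mp(v) \, d\mu_g^\pm(u)$ to the restriction of $\lambda$ to its image.
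\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper signs. Property \eqref{itm:Scaling} follows from $\ell n_u = n_{\Ad_\ell u}\ell$ and \eqref{eqn:Busemann}.

For \eqref{itm:Reversible}, lift to $G$ and put $g_1 = gn_u$. The lifted measure is
\begin{align*}
e^{\delta(b^-(g) + b^+(g) + b^+(g_1))} \, d\ell \, d\mu(g^-) \, d\mu(g^+) \, d\mu(g_1^+),
\end{align*}
where $d\ell$ measures the position of $g$ in $gL$. We have $g_1^- = g^-$ and $b^-(g_1) = b^-(g)$. When the three endpoints are fixed, the map $g \mapsto g_1$ between the two cosets commutes with right multiplication by $L$, so it preserves $d\ell$. Thus the measure is symmetric in $g$ and $g_1$. This symmetry commutes with $\Gamma$ and passes to the quotient.

For \eqref{itm:Product}, put $g_2 = gn_un_v$. Then $g_2^+ = (gn_u)^+$ and $b^+(g_2) = b^+(gn_u)$. So $u$ parametrizes $g_2^+$, then $v$ parametrizes $g_2^-$, and the product of the two densities is the density of $\lambda$.
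\end{proof}

By continuity and compactness, $\mu_x^\pm(B_1^\pm)$ is bounded on $\Omega$. Lemma \ref{lem:Leafwise}\eqref{itm:Scaling} and then Lemma \ref{lem:Leafwise}\eqref{itm:Reversible} give, for all $r > 0$ and all Borel functions $F \geq 0$,
\begin{align}
\label{eqn:Step}
\sup_{x \in \Omega} \mu_x^\pm(B_r^\pm) &\ll r^\delta, & \int_\Omega \int_{B_r^\pm} F(xn_u) \, d\mu_x^\pm(u) \, d\bms(x) &\ll r^\delta \bms(F).
\end{align}

\section{The averaged flow and its spectral bound}
\label{sec:AveragedFlow}
From now on, functions on $\Omega$ are bounded, Borel, and real-valued unless stated otherwise. We write $\|\cdot\|$ and $(\cdot, \cdot)$ for the norm and inner product of $L^2(\bms)$.

\subsection{Seminorms}
For $\ell \in L$ and $Y \in \fl$, put $R_\ell f(x) = f(x\ell)$ and $\Delta_Y = R_{\exp Y} - \Id$. Each $R_\ell$ is unitary. The oscillation of $f$ along $N^\pm$ at scale $r > 0$ is the seminorm
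\begin{align*}
\omega_r^\pm(f) = \left(r^{-\delta}\int_\Omega \int_{B_r^\pm} |f(xn_u) - f(x)|^2 \, d\mu_x^\pm(u) \, d\bms(x)\right)^{1/2}.
\end{align*}
Clearly $r^{\delta/2}\omega_r^\pm(f)$ is nondecreasing in $r$. By \eqref{eqn:Step} and Lemma \ref{lem:Leafwise}\eqref{itm:Scaling},
\begin{align}
\label{eqn:Oscillation}
\omega_r^\pm(f) &\ll \|f\|, & \omega_r^\pm(R_\ell f) &= \omega_{re^{\pm t(\ell)}}^\pm(f).
\end{align}
We use three H\"older seminorms, which may be infinite:
\begin{align*}
[f]_\pm &= \sup_{r > 0} r^{-1/2}\omega_r^\pm(f), & [f]_0 &= \sup_{Y \in \fl \setminus \{0\}} |Y|^{-1/2}\|\Delta_Y f\|.
\end{align*}
All three are $O(\|f\|_{C^1})$ for $f \in C_{\mathrm{c}}^1(\Gamma \backslash G, \mathbb R)$. By \eqref{eqn:Oscillation}, and because $\Ad_\ell$ is an isometry of $\fl$,
\begin{align}
\label{eqn:FlowOnSeminorms}
[R_\ell f]_\pm &= e^{\pm t(\ell)/2}[f]_\pm, & [R_\ell f]_0 &= [f]_0.
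\end{align}

\subsection{Averaging along unstable horospheres}
Let $\chi(u) = c_0\max(4 - |u|, 0)$ on $\fn^+$, with $c_0 > 0$ fixed so small that $\mu_x^+(\chi) \leq \frac12$ for all $x \in \Omega$.

\begin{definition}[Averaging operator]
The \emph{averaging operator} is $\cQ = \Id - \cD$, where
\begin{align*}
\cD f(x) = \int_{\fn^+} \chi(u)\bigl(f(x) - f(xn_u)\bigr) \, d\mu_x^+(u).
\end{align*}
\end{definition}

The Cauchy--Schwarz inequality gives
\begin{align}
\label{eqn:DBound}
\|\cD f\| \ll \omega_4^+(f) \ll \|f\|.
\end{align}

\begin{lemma}
\label{lem:Averaging}
The operator $\cQ$ is self-adjoint on $L^2(\bms)$, has norm at most $1$, and preserves integrals. Moreover:
\begin{enumerate}
\item\label{itm:Loss} for each $C > 0$ there is $\theta \in (0, 1)$ such that, for all $a > 0$ and all $f$,
\begin{align*}
\|f\| \leq \min\left(a, \tfrac{9}{10}a + C\omega_3^+(f)\right) \quad \Longrightarrow \quad \|\cQ f\| \leq \theta a;
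\end{align*}
\item\label{itm:Commutator} $\|\Delta_Y\cQ f - \cQ\Delta_Y f\| \ll |Y| \cdot \|f\|$ for all $f$ and all $Y \in \fl$ with $|Y| \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Leafwise}\eqref{itm:Reversible},
\begin{align*}
(\cD f_1, f_2) = \frac12\iint \chi(u)\bigl(f_1(x) - f_1(xn_u)\bigr)\bigl(f_2(x) - f_2(xn_u)\bigr) \, d\mu_x^+(u) \, d\bms(x).
\end{align*}
So $\cD$ is self-adjoint, $\bms(\cD f) = 0$, and
\begin{align*}
\frac{c_0}{2}\omega_3^+(f)^2 \leq (\cD f, f) \leq 2\int_\Omega \mu_x^+(\chi)f(x)^2 \, d\bms(x) \leq \|f\|^2.
\end{align*}
Hence $0 \leq \cQ \leq \Id$ as operators, and $\|\cQ f\|^2 \leq (\cQ f, f) \leq \|f\|^2 - \frac{c_0}{2}\omega_3^+(f)^2$.

In \eqref{itm:Loss}, if $C\omega_3^+(f) \leq a/20$, then $\|\cQ f\| \leq \|f\| \leq \frac{19}{20}a$. Otherwise we have $\|\cQ f\|^2 \leq a^2 - \frac{c_0}{2}\bigl(\frac{a}{20C}\bigr)^2$.

For \eqref{itm:Commutator}, let $\ell = \exp Y$ and $t = t(\ell)$. By Lemma \ref{lem:Leafwise}\eqref{itm:Scaling}, $R_\ell\cD R_\ell^{-1}$ is given by the formula for $\cD$ with $e^{\delta t}\chi(e^tu)$ in place of $\chi(u)$. These two kernels differ by $O(|Y|)$ and vanish outside $B_{11}^+$. As in \eqref{eqn:DBound}, the operator $R_\ell\cD R_\ell^{-1} - \cD$ has norm $O(|Y|)$.
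\end{proof}

\subsection{The spectral bound}
The following theorem is the main technical result.

\begin{theorem}
\label{thm:Contraction}
There are $T > 0$ and $\theta, \kappa_1, \kappa_2 \in (0, 1)$ such that the norm
\begin{align*}
\|f\|_* = \max\left([f]_0, \ \kappa_1^{-1}\|f\|, \ \kappa_2^{-1}[f]_-\right)
\end{align*}
satisfies $\|R_{a_T}\cQ f\|_* \leq \theta\|f\|_*$ for all $f$ with $\bms(f) = 0$.
\end{theorem}

We reduce it to three inequalities, which are proved in Section \ref{sec:ThreeInequalities}.

\begin{proposition}
\label{pro:Inequalities}
For each $\epsilon > 0$ there is $C_\epsilon > 0$ such that every $f$ with finite $[f]_0$ and $[f]_-$ satisfies
\begin{align}
\label{eqn:Stable}
[\cQ f]_- &\ll [f]_0 + \|f\| + [f]_-, \\
\label{eqn:Bracket}
\|\Delta_Y f\| &\leq |Y|^{1/2}\bigl(\epsilon[f]_0 + C_\epsilon[f]_-\bigr) + C_\epsilon\omega_3^+(f) && \text{if $|Y| \leq 1$}, \\
\label{eqn:Poincare}
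\|f\| &\leq \epsilon[f]_0 + C_\epsilon[f]_- + C_\epsilon\omega_3^+(f) && \text{if $\bms(f) = 0$}.
\end{align}
\end{proposition}

\begin{proof}[Proof that Proposition \ref{pro:Inequalities} implies Theorem \ref{thm:Contraction}]
We choose $\kappa_1$, $\kappa_2$, and $T$ in this order. By homogeneity, suppose that $\bms(f) = 0$, $[f]_0 \leq 1$, $\|f\| \leq \kappa_1$, and $[f]_- \leq \kappa_2$.

We first bound $[\cQ f]_0$. Let $0 < |Y| \leq 1$, and put $a = |Y|^{1/2}$ and $F = \Delta_Y f$. Then $\|F\| \leq a$, and \eqref{eqn:FlowOnSeminorms} gives $[F]_0 \leq 2$ and $[F]_- \leq 3\kappa_2$. We have the identity
\begin{align*}
2F = \Delta_{2Y}f - \Delta_Y F.
\end{align*}
Applying \eqref{eqn:Bracket} to $F$ with $\epsilon = \frac{1}{10}$, and writing $C_1$ for its constant, we get
\begin{align*}
2\|F\| \leq \left(\sqrt2 + \tfrac15 + 3C_1\kappa_2\right)a + C_1\omega_3^+(F).
\end{align*}
We will take $\kappa_2 \leq 1/(30C_1)$, so that the coefficient of $a$ is less than $\frac95$. Lemma \ref{lem:Averaging}\eqref{itm:Loss} gives $\|\cQ F\| \leq \theta_1a$, where $\theta_1 < 1$ does not depend on $\kappa_1$ or $\kappa_2$. By Lemma \ref{lem:Averaging}\eqref{itm:Commutator},
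\begin{align*}
\|\Delta_Y\cQ f\| \leq (\theta_1 + O(\kappa_1))|Y|^{1/2}.
\end{align*}
For $|Y| > 1$ we simply have $\|\Delta_Y\cQ f\| \leq 2\kappa_1|Y|^{1/2}$. Fixing $\kappa_1$ small enough, we obtain $[\cQ f]_0 \leq \theta_2$ for a constant $\theta_2 < 1$.

Next apply \eqref{eqn:Poincare} with $\epsilon = \kappa_1/2$, and write $C_2$ for its constant. Fix $\kappa_2 \in (0, 1)$ with $\kappa_2 \leq 1/(30C_1)$ and $C_2\kappa_2 \leq \frac25\kappa_1$. Then $\|f\| \leq \frac{9}{10}\kappa_1 + C_2\omega_3^+(f)$. Lemma \ref{lem:Averaging}\eqref{itm:Loss} gives $\|\cQ f\| \leq \theta_3\kappa_1$ for a constant $\theta_3 < 1$.

These two bounds are unaffected by $R_{a_T}$. Finally, \eqref{eqn:Stable} and \eqref{eqn:FlowOnSeminorms} give $[R_{a_T}\cQ f]_- \ll e^{-T/2}$, so we can fix $T$ such that $[R_{a_T}\cQ f]_- \leq \kappa_2/2$. Take $\theta = \max(\theta_2, \theta_3, \frac12)$.
\end{proof}

\section{Non-integrability and non-concentration}
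\label{sec:Geometry}

\subsection{Pentagons}
We compare a stable step followed by an unstable step with two steps taken in the other order.

\begin{lemma}
\label{lem:Commutation}
There is $\sigma_0 \in (0, 1)$ with the following property. For $u \in B_5^+$ and $v \in B_{\sigma_0}^-$, there are unique $u' \in \fn^+$, $v' \in \fn^-$, and $Z \in \fl$ with $n_vn_u\exp Z = n_{u'}n_{v'}$. They satisfy
\begin{align*}
|u' - u| &\ll |v|, & |u' - u| &< 1, & |v'| &\leq 2|v|, & Z &= [u, v] + O(|v|^2).
\end{align*}
\end{lemma}

\begin{proof}
We have $n_{-u}n_vn_u = \exp\left(\frac12[u, [u, v]] + v - [u, v]\right)$. The three summands lie in $\fn^+$, $\fn^-$, and $\fl$, and each is $O(|v|)$. The chart $(w, v', Z) \mapsto n_wn_{v'}\exp(-Z)$ has differential $w + v' - Z$ at the origin. In this chart, $n_{-u}n_vn_u$ therefore has coordinates $w = O(|v|)$, $v' = v + O(|v|^2)$, and $Z = [u, v] + O(|v|^2)$. Put $u' = u + w$.
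\end{proof}

A triple $(x, v, u)$ thus determines a \emph{pentagon} with vertices $x, p, y, y', p'$, given by the two paths
\begin{align*}
x \xrightarrow{\ n_v\ } p \xrightarrow{\ n_u\ } y \xrightarrow{\ \exp Z\ } y', \qquad\qquad x \xrightarrow{\ n_{u'}\ } p' \xrightarrow{\ n_{v'}\ } y',
\end{align*}
where each arrow is a right multiplication. For $s \in \{1, 5\}$ and $0 < \sigma \leq \sigma_0$, let $\|\cdot\|_{s, \sigma}$ be the $L^2$ norm for the measure
\begin{align}
\label{eqn:PentagonMeasure}
\sigma^{-\delta} \, d\mu_p^+(u) \, d\mu_x^-(v) \, d\bms(x) \qquad \text{on $\Omega \times B_\sigma^- \times B_s^+$}.
\end{align}
For almost every triple, all five vertices lie in $\Omega$.

\begin{lemma}
\label{lem:Pentagon}
For every $f$ and each vertex $z \in \{x, p, y, y', p'\}$, we have
\begin{align*}
\|f(z)\|_{s, \sigma} &\ll \|f\|, \\
\|f(x) - f(p)\|_{s, \sigma} + \|f(p') - f(y')\|_{s, \sigma} &\ll \sigma^{1/2}[f]_-, \\
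\|f(p) - f(y)\|_{s, \sigma} + \|f(x) - f(p')\|_{s, \sigma} &\ll \omega_{s + 1}^+(f).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eqn:Step}, the distributions of $(x, v)$ and $(p, u)$ under \eqref{eqn:PentagonMeasure} are bounded by constant multiples of $\sigma^{-\delta} \, d\mu_x^-(v) \, d\bms(x)$ on $\Omega \times B_\sigma^-$ and of $d\mu_p^+(u) \, d\bms(p)$ on $\Omega \times B_s^+$. This bounds the differences along the sides $xp$ and $py$. Another use of \eqref{eqn:Step} handles the vertices $x$, $p$, and $y$.

Since $n_vn_uL = n_{u'}n_{v'}L$, we can apply Lemma \ref{lem:Leafwise}\eqref{itm:Product} once with each sign. It shows that $(x, v, u) \mapsto (x, u', v')$ carries \eqref{eqn:PentagonMeasure} to the restriction of
\begin{align*}
\sigma^{-\delta} \, d\mu_{p'}^-(v') \, d\mu_x^+(u') \, d\bms(x)
\end{align*}
to a subset of $\Omega \times B_{s + 1}^+ \times B_{2\sigma}^-$. The same argument now applies to the sides $xp'$ and $p'y'$ and to their vertices.
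\end{proof}

\subsection{Non-concentration}
The next lemma is where Zariski density is needed.

\begin{lemma}
\label{lem:Nonconcentration}
For all $x \in \Omega$, $r > 0$, and linear functionals $\varphi$ on $\fn^\pm$, we have
\begin{align*}
\int_{B_r^\pm} \varphi(u)^2 \, d\mu_x^\pm(u) \gg r^{\delta + 2}|\varphi|^2.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Leafwise}\eqref{itm:Scaling}, we may take $r = 1$ and $|\varphi| = 1$. The integral of $\max(1 - |u|, 0)\varphi(u)^2$ against $\mu_x^\pm$ is continuous in $(x, \varphi)$. By compactness, it suffices to show that it never vanishes.

If it does, then $\supp(\mu_x^\pm) \cap B_1^\pm \subset \ker\varphi$. View $\bdry$ as the quadric of null lines in $\mathbb R^{n + 1}$. Inverse stereographic projection maps $\ker\varphi$ into a hyperplane section, so a nonempty open subset of $\Lambda$ lies in such a section. By minimality, finitely many $\Gamma$-translates of this subset cover $\Lambda$. Hence a product $q$ of nonzero linear forms on $\mathbb R^{n + 1}$ vanishes on $\Lambda$. If the null vector $w$ represents a point of $\Lambda$, the polynomial $g \mapsto q(gw)$ vanishes on $\Gamma$, and so on $G$. Since $G$ is transitive on $\bdry$, this sphere is a finite union of hyperplane sections, which is absurd.
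\end{proof}

It follows that the side $yy'$ of the pentagon detects every direction in $\fl$.

\begin{proposition}[Non-integrability]
\label{pro:Nonintegrability}
For every bounded Borel map $W: \Omega \to \fl$ and every $0 < \sigma \leq \sigma_0$, we have $\|\langle W(y), [u, v]\rangle\|_{1, \sigma} \gg \sigma\|W\|$.
\end{proposition}

\begin{proof}
Let $(u_i)$ and $(v_j)$ be orthonormal bases of $\fn^+$ and $\fn^-$. We use Lemma \ref{lem:Leafwise}\eqref{itm:Reversible} to move the base point from $x$ to $p$, and later from $p$ to $y$. After each move we apply Lemma \ref{lem:Nonconcentration}. As the integrand is even in $v$ and in $u$, this gives
\begin{align*}
\|\langle W(y), [u, v]\rangle\|_{1, \sigma}^2 &= \sigma^{-\delta}\int_\Omega\int_{B_1^+}\int_{B_\sigma^-} \langle W(pn_u), [u, v]\rangle^2 \, d\mu_p^-(v) \, d\mu_p^+(u) \, d\bms(p) \\
&\gg \sigma^2\sum_j\int_\Omega\int_{B_1^+} \langle W(pn_u), [u, v_j]\rangle^2 \, d\mu_p^+(u) \, d\bms(p) \\
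&= \sigma^2\sum_j\int_\Omega\int_{B_1^+} \langle W(y), [u, v_j]\rangle^2 \, d\mu_y^+(u) \, d\bms(y) \\
&\gg \sigma^2\int_\Omega\sum_{i, j} \langle W(y), [u_i, v_j]\rangle^2 \, d\bms(y).
\end{align*}
By the Jacobi identity, $\fn^+ \oplus [\fn^+, \fn^-] \oplus \fn^-$ is an ideal in the simple Lie algebra of $G$. So the vectors $[u_i, v_j]$ span $\fl$, and the last sum is $\gg |W(y)|^2$.
\end{proof}

\section{Proof of Proposition \ref{pro:Inequalities}}
\label{sec:ThreeInequalities}
Fix $f$ with finite $[f]_0$ and $[f]_-$. To handle the side $yy'$, we smooth $f$ along $L$.

\begin{lemma}
\label{lem:Smoothing}
For each $0 < \rho \leq \frac13$ there are functions $h$ and $H \geq 0$ on $\Omega$ such that
\begin{enumerate}
\item\label{itm:SmoothingNorms} $\|H\| \ll \rho^{1/2}[f]_0$, $\omega_2^+(h) \ll \omega_3^+(f)$, and $[h]_- \ll [f]_-$;
\item\label{itm:SmoothingDerivatives} for each $x \in \Omega$, the function $Y \mapsto h(x\exp Y) - f(x)$ is smooth on $\fl$, and on $\{|Y| \leq \rho\}$ its derivatives of order $j = 0, 1, 2$ are $O(\rho^{-j}H(x))$.
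\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth probability density $k$ on $L$, supported in $L_\rho$, whose derivatives of order $j \leq 2$ are $O(\rho^{-j - \dim L})$. Put
\begin{align*}
h(x) &= \int_L k(\ell)f(x\ell) \, d\ell, & H(x) &= \rho^{-\dim L}\int_{L_{2\rho}} |f(x\ell) - f(x)| \, d\ell.
\end{align*}
Property \eqref{itm:SmoothingNorms} follows from Minkowski's inequality, \eqref{eqn:Oscillation}, and \eqref{eqn:FlowOnSeminorms}, since $2e^{1/3} < 3$. For \eqref{itm:SmoothingDerivatives}, differentiate the identity
\begin{align*}
h(x\exp Y) - f(x) = \int_L k(\exp(-Y)\ell)\bigl(f(x\ell) - f(x)\bigr) \, d\ell,
\end{align*}
whose integrand is supported in $L_{2\rho}$ when $|Y| \leq \rho$.
\end{proof}

\subsection{Proof of the stable estimate (\ref{eqn:Stable})}
It suffices to show that
\begin{align}
\label{eqn:StableGoal}
\omega_\sigma^-(\cD f) \ll \sigma^{1/2}([f]_0 + \|f\| + [f]_-) \qquad \text{for all $\sigma > 0$}.
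\end{align}
Since the left side is $O(\|f\|)$, we may assume that $\sigma$ is smaller than any given constant. We use pentagons with $s = 5$.

Fix $x = \Gamma g \in \Omega$ and $v \in B_\sigma^-$ with $p \in \Omega$. The map $u \mapsto u'$ on $B_5^+$ is determined by $(gn_{u'})^+ = (gn_vn_u)^+$, so it is injective. Its image contains $B_4^+$, because Lemma \ref{lem:Commutation} with $-v$ in place of $v$ supplies a preimage of each point of $B_4^+$. By \eqref{eqn:Busemann}, $d\mu_x^+(u') = e^{\delta t(\exp Z)} \, d\mu_p^+(u)$. Since $Z$ and $u' - u$ are $O(\sigma)$, changing variables gives the first of the formulas
\begin{align*}
\cD f(x) &= \int_{B_5^+} (\chi(u) + O(\sigma))\bigl(f(x) - f(p')\bigr) \, d\mu_p^+(u), \\
\cD f(p) &= \int_{B_5^+} \chi(u)\bigl(f(p) - f(y)\bigr) \, d\mu_p^+(u).
\end{align*}
Subtract, apply the Cauchy--Schwarz inequality in $u$, and integrate over $(x, v)$. We obtain
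\begin{align*}
\omega_\sigma^-(\cD f) \ll{}& \|f(x) - f(p)\|_{5, \sigma} + \|f(p') - f(y')\|_{5, \sigma} \\
&+ \sigma\|f(x) - f(p')\|_{5, \sigma} + \|f(y) - f(y')\|_{5, \sigma}.
\end{align*}
By Lemma \ref{lem:Pentagon}, the first three terms are $O(\sigma^{1/2}[f]_- + \sigma\|f\|)$. For the fourth, apply Lemma \ref{lem:Smoothing} with $\rho$ a constant multiple of $\sigma$ such that $|Z| \leq \rho$ on all these pentagons. Then
\begin{align*}
|f(y) - f(y')| \leq |f(y) - h(y')| + |h(y') - f(y')| \ll H(y) + H(y').
\end{align*}
By Lemma \ref{lem:Pentagon} again, the fourth term is $\ll \|H\| \ll \sigma^{1/2}[f]_0$. This proves \eqref{eqn:StableGoal}. \qed

\subsection{Proof of the bracket estimate (\ref{eqn:Bracket})}
Let $r = |Y| \in (0, 1]$, and put
\begin{align*}
\rho &= \epsilon^2r, & \sigma &= \epsilon^4r.
\end{align*}
We use pentagons with $s = 1$. We may assume that $\epsilon$ is so small that $\rho \leq \frac13$, $\sigma \leq \sigma_0$, and $|Z| \leq \rho$ on all these pentagons. Take $h$ and $H$ from Lemma \ref{lem:Smoothing}, and let $\nabla h(x) \in \fl$ be the gradient of $h(x\exp(\cdot))$ at the origin. Taylor's formula, Lemma \ref{lem:Smoothing}\eqref{itm:SmoothingDerivatives}, and $Z = [u, v] + O(\sigma^2)$ give
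\begin{align*}
h(y') - h(y) = \langle\nabla h(y), [u, v]\rangle + O\bigl(\sigma^2\rho^{-2}H(y)\bigr).
\end{align*}
The left side is the sum of the differences of $h$ along the other four sides of the pentagon. So Proposition \ref{pro:Nonintegrability}, Lemma \ref{lem:Pentagon}, and Lemma \ref{lem:Smoothing}\eqref{itm:SmoothingNorms} yield
\begin{align*}
\sigma\|\nabla h\| \ll \omega_3^+(f) + \sigma^{1/2}[f]_- + \sigma^2\rho^{-3/2}[f]_0.
\end{align*}
We also have $\|f - h\| \ll \|H\| \ll \rho^{1/2}[f]_0$, and $\|\Delta_Y h\| \leq r\|\nabla h\|$ by the $L$-invariance of $\bms$. Therefore
\begin{align*}
\|\Delta_Y f\| &\ll \bigl(\rho^{1/2} + r\sigma\rho^{-3/2}\bigr)[f]_0 + r\sigma^{-1/2}[f]_- + r\sigma^{-1}\omega_3^+(f) \\
&= r^{1/2}\bigl(2\epsilon[f]_0 + \epsilon^{-2}[f]_-\bigr) + \epsilon^{-4}\omega_3^+(f).
\end{align*}
The implied constant does not depend on $\epsilon$, so \eqref{eqn:Bracket} follows on dividing $\epsilon$ by a constant. \qed

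\subsection{Proof of the Poincar\'e inequality (\ref{eqn:Poincare})}
For $S > 0$, let $O_S \subset G$ be the open set $\exp(B_S^+)\exp(B_S^-)L_S$. Since $\Gamma$ fixes no point of $\Lambda$, any $x, z \in \Omega$ have lifts $g, g_1 \in G$ with $g_1^+ \neq g^-$, that is, $g_1 \in gN^+N^-L$. The increasing open sets $\{(x, z) : z \in xO_S\}$ thus cover the compact space $\Omega \times \Omega$. Fix $S$ such that $\Omega \subset xO_S$ for all $x \in \Omega$.

Suppose that $\bms(f) = 0$. By Lemma \ref{lem:Leafwise}\eqref{itm:Product},
\begin{align*}
2\|f\|^2 &= \int_\Omega\int_\Omega |f(z) - f(x)|^2 \, d\bms(z) \, d\bms(x) \\
&\leq \int_\Omega\int_{B_S^+}\int_{B_S^-}\int_{L_S} |f(xn_un_v\ell) - f(x)|^2 \, d\ell \, d\mu_{xn_u}^-(v) \, d\mu_x^+(u) \, d\bms(x).
\end{align*}
Splitting the difference into its three steps and using \eqref{eqn:Step}, we find that
\begin{align*}
\|f\| \ll \omega_S^+(f) + \omega_S^-(f) + \sup_{|Y| < S}\|\Delta_Y f\|.
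\end{align*}
Put $E = \sup_{|Y| \leq 1}\|\Delta_Y f\|$. By telescoping, $\|\Delta_Y f\| \leq (|Y| + 1)E$ for all $Y \in \fl$. With $t = \log(S/3)$, \eqref{eqn:Oscillation} gives
\begin{align*}
\omega_S^+(f) = \omega_3^+(R_{a_t}f) \ll \omega_3^+(f) + \|R_{a_t}f - f\| \ll \omega_3^+(f) + E.
\end{align*}
Hence $\|f\| \ll \omega_3^+(f) + [f]_- + E$. Bounding $E$ by \eqref{eqn:Bracket}, with $\epsilon$ divided by a constant, proves \eqref{eqn:Poincare}. \qed

\section{Exponential mixing of the frame flow}
\label{sec:Mixing}
It remains to remove the averaging.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take $T$ and $\theta$ from Theorem \ref{thm:Contraction}. Restrict $\phi$ and $\psi$ to $\Omega$. For integers $j \geq 0$ and $s \in \mathbb R$, put
\begin{align*}
f_j &= (R_{a_T}\cQ)^j(\phi - \bms(\phi)), & \psi_s &= R_{a_{-s}}\psi.
\end{align*}
The quantity to be estimated is $(f_0, \psi_t)$. Each $f_j$ has integral zero. So Theorem \ref{thm:Contraction}, together with \eqref{eqn:DBound} and \eqref{eqn:FlowOnSeminorms}, gives
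\begin{align*}
\|f_j\| &\ll \theta^j\|\phi\|_{C^1}, & \|\cD\psi_s\| &\ll \min(1, e^{-s/2})\|\psi\|_{C^1}.
\end{align*}
Since $R_{a_T}$ is unitary and $\cQ = \Id - \cD$ is self-adjoint,
\begin{align*}
(f_j, \psi_s) - (f_{j + 1}, \psi_{s - T}) = (f_j, \cD\psi_s).
\end{align*}
Take $s = t - jT$ and sum over $j$. As $\|f_j\| \to 0$, we obtain
\begin{align*}
(f_0, \psi_t) = \sum_{j = 0}^\infty (f_j, \cD\psi_{t - jT}).
\end{align*}
Separating the terms with $jT \leq t/2$ from the others gives
\begin{align*}
|(f_0, \psi_t)| \ll \bigl(e^{-t/4} + \theta^{t/(2T)}\bigr)\|\phi\|_{C^1}\|\psi\|_{C^1}.
\end{align*}
This proves the theorem with $\eta = \min\bigl(\frac14, \frac{1}{2T}\log\frac1\theta\bigr)$.
\end{proof}

\end{document}
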